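\documentclass[11pt,oneside,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T_d}}
\newcommand{\Tp}{{\mathbb T_d^+}}
\newcommand{\rot}{{\textup{o}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ch}{\mathcal C_\rot^h}
\newcommand{\Cp}{\mathcal C_\rot^{h,+}}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title{\bf\large LEVEL-SET PERCOLATION OF THE GAUSSIAN FREE FIELD
  ON REGULAR TREES: SHORT PROOFS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give short proofs of the theorems of Ab\"acherli and \v{C}ern\'y on
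  the level sets of the Gaussian free field on the $d$-regular tree,
  $d\ge3$: the cluster of the root has conditional exponential moments
  above the critical level, it grows exponentially with positive
  probability below that level, and the percolation probability is
  continuous. The first result comes from one explicit supersolution,
  which also improves the known bound $c\exp(c'a^{1+\gamma})$, where $a$
  is the value of the field at the root, to $1+e^a$. The other two come
  from the symmetry of the transition kernel and a second moment bound.
  We also recover the bounds on the principal eigenfunctions and the
  link between percolation and the associated martingale.
  Hypercontractivity and fixed-point theorems are not needed.
\end{abstract}

\section{Introduction}

This article is concerned with the level sets of the Gaussian free field
on the $d$-regular tree, $d\ge3$. Its purpose is to derive the
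description of the subcritical and supercritical phases found by
Ab\"acherli and \v{C}ern\'y \cite{AC1} from a few elementary inequalities.

On $\mathbb Z^d$ the percolation of these level sets has been studied
since the 1980s, see \cite{BLM} and, for the beginning of the recent
activity, \cite{RS}. On regular trees, Sznitman \cite{Szn} expressed the
critical level through an eigenvalue problem. This was the starting point
of \cite{AC1}, whose results were then carried over to finite expanders
in \cite{AC2}. Later, Conchon-Kerjan \cite{CK} refined the picture of the
supercritical phase, and \v{C}ern\'y and Locher \cite{CL1,CL2} analysed
the critical level.

Let us set up the model. We write $\T$ for the $d$-regular tree with root
$\rot$, and $\Tp$ for the forward tree, obtained by deleting one of the
$d$ branches at $\rot$. Under $\PP$, the field $(\varphi(x))_{x\in\T}$ is
centred Gaussian and its covariance is the Green function of simple
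random walk. Its law given $\varphi(\rot)=a$ is denoted by $\PP_a$. For
$h\in\R$, let $\Ch$ be the connected component of $\rot$ in
$\{x\in\T:\varphi(x)\ge h\}$, which is empty if $\varphi(\rot)<h$. Put
$\Cp\coloneqq\Ch\cap\Tp$, and let $\Z_k^h$ be the set of vertices of
$\Cp$ at distance $k$ from $\rot$. The percolation probabilities and the
critical level are
\begin{equation}
  \label{e:eta}
  \eta(h)\coloneqq\PP[|\Ch|=\infty],\quad
  \eta^+(h)\coloneqq\PP[|\Cp|=\infty],\quad
  h_\star\coloneqq\inf\{h:\eta(h)=0\}.
\end{equation}
In \cite{Szn} each level $h$ is assigned an operator with principal
eigenvalue $\lambda_h$ and eigenfunction $\chi_h$, and it is shown that
$\lambda_{h_\star}=1$. This statement, recalled in
Proposition~\ref{p:szn}, is the only result on level-set percolation that
we use without proof.

There are three main results. In the subcritical phase, for every
$h>h_\star$ there is $\delta_h>0$ such that (Theorem~\ref{t:sub})
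\begin{equation}
  \label{e:introsub}
  \EE_a\big[(1+\delta_h)^{|\Cp|}\big]\le 1+e^a
  \quad\text{for all }a\in\R.
\end{equation}
The bound in \cite{AC1} is $c_{h,\gamma}\exp(c'_{h,\gamma}a^{1+\gamma})$
for every $\gamma>0$. Thus \eqref{e:introsub} reaches $\gamma=0$, which
is best possible (Remark~\ref{r:sub}). In the supercritical phase, for
every $h<h_\star$ (Theorem~\ref{t:growth}),
\begin{equation}
  \label{e:introgrowth}
  \lim_{k\to\infty}\PP\big[|\Z_k^h|\ge\lambda_h^k/k^2\big]=\eta^+(h)>0.
\end{equation}
Finally (Theorem~\ref{t:cont}),
\begin{equation}
  \label{e:introcont}
  \text{$\eta$ and $\eta^+$ are continuous on $\R$.}
\end{equation}
In \cite{AC1} this is proved except for right-continuity at $h_\star$,
which is due to \cite{CL1}. Here the critical level needs no separate
treatment.

We also prove the three supporting results of \cite{AC1}. The
eigenfunction $\chi_h(a)$ grows like $a^{1-\log_{d-1}\lambda_h}$
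(Proposition~\ref{p:chi}). The recursive equation for the conditional
percolation probability has at most one non-trivial solution
(Theorem~\ref{t:unique}). The martingale built from $\chi_h$ has a
positive limit precisely when $\Cp$ is infinite
(Proposition~\ref{p:mart}).

The simplification occurs mainly in two places. The first is the
subcritical phase. In \cite{AC1} the recursion for the generating
function of $|\Cp|$ is studied in a Gaussian $L^2$-space.
Hypercontractivity gives its Fr\'echet derivative, a contraction argument
gives a fixed point, and the growth of the fixed point is then controlled
by an $L^p$-bootstrap and an iteration over scales. We check instead that
$1+\varepsilon(e^a+A\chi_h(a))$ is a supersolution on $[h,\infty)$. The
reason is that a step down the tree turns $e^a$ into a multiple of
$e^{a/(d-1)}$, and this exactly compensates for the $(d-1)$-th power
caused by the branching. Comparison with a supersolution is a standard
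device, and the linear part of our estimate is a Foster--Lyapunov drift
condition as in \cite{MT}. What is specific here is the choice of the
function.

The second place is the uniqueness theorem, on which
\eqref{e:introgrowth} and \eqref{e:introcont} rest. Its proof in
\cite{AC1} combines an analysis of solutions at infinity, a transience
lemma and a dyadic decomposition. We integrate the equation for one
solution against the other and use the symmetry of the kernel. This idea
is not new. It goes back at least to Brezis and Oswald \cite{BO} for
sublinear elliptic equations, and Bollob\'as, Janson and Riordan
\cite[Section~5]{BJR} use symmetry for the same purpose for Poisson
branching processes.

The remaining steps stay closer to earlier work. The upper bound on
$\chi_h$ is the argument of \cite{AC1} in condensed form. For the lower
bound we follow the field along a ray, as is done there, but replace the
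nested intervals by a union bound. Deducing the continuity and the
statement on the martingale from uniqueness is also the strategy of
\cite{AC1}. The non-degeneracy of the martingale is due to \cite{Szn},
and we reprove it by the classical second moment computation.

The article is organised in parallel with \cite{AC1}.
Section~\ref{s:notation} contains the preliminaries,
Section~\ref{s:chi} the bounds on the eigenfunctions and
Section~\ref{s:rec} the uniqueness theorem. The supercritical phase is
treated in Section~\ref{s:super} and the subcritical phase in
Section~\ref{s:sub}, which is independent of Sections~\ref{s:rec}
and~\ref{s:super}.

\section{Notation and known results}
\label{s:notation}

Throughout we put
\begin{equation*}
  b\coloneqq d-1\ge2,\qquad \sigma^2\coloneqq\frac b{b-1},\qquad
  s^2\coloneqq\frac{b+1}b,\qquad \nu\coloneqq\mathcal N(0,\sigma^2).
\end{equation*}
The scalar product and the norm of $L^2(\nu)$ are written
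$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. All functions are assumed to
be measurable. Constants denoted by $c$ depend only on $d$, and those
denoted by $c_h$ also on $h$.

\subsection{Recursive construction of the field}

The Green function of $\T$ equals $\sigma^2b^{-\operatorname{dist}(x,y)}$,
see \cite[Lemma~1.24]{Woe}. Since $\sigma^2=\sigma^2/b^2+s^2$, a field
with this covariance is obtained by taking $\varphi(\rot)\sim\nu$ and
\begin{equation}
  \label{e:rec}
  \varphi(x)=\varphi(\overline x)/b+Y_x\quad\text{for }x\ne\rot,
\end{equation}
where $\overline x$ is the parent of $x$ and the $Y_x$ are
i.i.d.\ $\mathcal N(0,s^2)$, independent of $\varphi(\rot)$. Starting
from $\varphi(\rot)=a$ instead gives $\PP_a$. Let
$Y\sim\mathcal N(0,s^2)$. By \eqref{e:rec} we have the \emph{branching
property}: under $\PP_a$ the fields on the branches at $\rot$ ($d$ of
them in $\T$, and $b$ in $\Tp$) are independent, and each is distributed
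as the field on $\Tp$ started from $a/b+Y$.

The values $X_0,X_1,\dots$ of $\varphi$ along a fixed ray from $\rot$
form a Markov chain with transition operator
\begin{equation*}
  Qf(a)\coloneqq\EE[f(a/b+Y)].
\end{equation*}
As $(X_0,X_1)$ is exchangeable under $\PP$, this operator is symmetric,
\begin{equation}
  \label{e:sym}
  \langle f,Qg\rangle=\langle Qf,g\rangle\quad\text{for }f,g\in L^2(\nu).
\end{equation}
Under $\PP_a$ the variable $X_k$ is Gaussian with mean $m=ab^{-k}$ and
variance $\sigma^2(1-b^{-2k})$. For $k\ge1$ this variance lies in
$[s^2,\sigma^2]$, so the density of $X_k$ with respect to $\nu$ at the
point $y$ is at most
\begin{equation}
  \label{e:dens}
  \frac\sigma s\exp\Big(\frac{y^2-(y-m)^2}{2\sigma^2}\Big)
  \le\frac\sigma s\,e^{|my|}.
\end{equation}
In particular $Qf$ is finite and continuous for $f\in L^2(\nu)$, by
dominated convergence. Note also that $Qf$ does not change if $f$ is
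modified on a null set, and that $Qf>0$ everywhere if $f\ge0$ is not
a.e.\ zero.

\subsection{Spectral description of the critical level}

For $h\in\R$ let
\begin{equation*}
  L_hf\coloneqq b\,\one_{[h,\infty)}\,Q(\one_{[h,\infty)}f),
\end{equation*}
and let $\lambda_h$ be the norm of this operator on $L^2(\nu)$. We quote
the following result in the normalisation of \cite{AC1}.

\begin{proposition}[\cite{Szn}, Propositions 3.1 and 3.3]
  \label{p:szn}
  The map $h\mapsto\lambda_h$ is a decreasing homeomorphism from $\R$
  onto $(0,b)$, and $\lambda_{h_\star}=1$. For each $h$ there is a unique
  $\chi_h\ge0$ with $\|\chi_h\|=1$ and $L_h\chi_h=\lambda_h\chi_h$. It
  vanishes on $(-\infty,h)$ and is continuous and positive on
  $[h,\infty)$.
\end{proposition}

By continuity, the eigenvalue equation holds pointwise:
\begin{equation}
  \label{e:eig}
  bQ\chi_h=\lambda_h\chi_h\quad\text{on }[h,\infty).
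\end{equation}
Summing over the $b^k$ vertices in generation $k$ of $\Tp$, we see that
every $f\ge0$ vanishing below $h$ satisfies
\begin{equation}
  \label{e:many}
  \EE_a\Big[\sum_{x\in\Z_k^h}f(\varphi(x))\Big]
  =b^k\,\EE_a\big[f(X_k);\,X_0,\dots,X_k\ge h\big]=L_h^kf(a).
\end{equation}
Finally, by \eqref{e:rec} and \eqref{e:eig},
\begin{equation}
  \label{e:M}
  M_k^h\coloneqq\lambda_h^{-k}\sum_{x\in\Z_k^h}\chi_h(\varphi(x)),
  \qquad k\ge0,
\end{equation}
is a non-negative martingale under $\PP$ and under each $\PP_a$, for the
filtration $(\mathcal F_k)$ generated by the field on the generations
$0,\dots,k$. We call its almost sure limit $M_\infty^h$.

\section{Growth of the eigenfunctions}
\label{s:chi}

Put $\kappa_h\coloneqq1-\log_b\lambda_h>0$, so that
$b/\lambda_h=b^{\kappa_h}$. The later theorems use only the upper bound
below, and only through the fact that $\chi_h$ grows at most
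polynomially.

\begin{proposition}
  \label{p:chi}
  There are $c,c_h\in(0,\infty)$ such that for all $h\in\R$ and $a\ge h$
  \begin{equation*}
    c_h\,(b\vee|a|)^{\kappa_h}\le\chi_h(a)\le c\,(b\vee|a|)^{\kappa_h}.
  \end{equation*}
\end{proposition}

\begin{proof}
  By \eqref{e:many} with $f=\chi_h$, for every $k\ge0$,
  \begin{equation}
    \label{e:chiray}
    \chi_h(a)=b^{k\kappa_h}\,
    \EE_a\big[\chi_h(X_k);\,X_0,\dots,X_k\ge h\big].
  \end{equation}
  For the upper bound take $k=\lfloor\log_b(b\vee|a|)\rfloor\ge1$. Then
  $|ab^{-k}|\le b$. By \eqref{e:dens} and the Cauchy--Schwarz inequality,
  the expectation in \eqref{e:chiray} is at most
  $c\coloneqq\frac\sigma s\|e^{b|\cdot|}\|$, as required.

  For the lower bound put $R=b+4\sigma+2|h|$. Since $\chi_h$ has a
  positive minimum on $[h,2bR]$, we may assume $a\ge R$. Choose $k\ge0$
  with $R\le ab^{-k}<bR$. Chebyshev's inequality gives
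  \begin{equation}
    \label{e:cheb}
    \PP_a\big[\,|X_j-ab^{-j}|>\tfrac12ab^{-j}\text{ for some }j\le k\big]
    \le\sum_{j=0}^k\frac{4\sigma^2}{(ab^{-j})^2}
    \le\frac{4\sigma^2}{R^2}\sum_{i\ge0}b^{-2i}\le\frac13.
  \end{equation}
  Outside this event $X_0,\dots,X_k\ge R/2\ge h$ and $X_k\le2bR$. Hence
  the expectation in \eqref{e:chiray} is at least
  $\frac23\min_{[h,2bR]}\chi_h$. As $b^k>a/(bR)$, the claim follows.
\end{proof}

\section{Recursive equation for the percolation probability}
\label{s:rec}

Let $u_h(a)\coloneqq\PP_a[|\Cp|=\infty]$. By the branching property,
\begin{equation}
  \label{e:etau}
  \eta^+(h)=\int_h^\infty\big(1-(1-Qu_h)^b\big)\,d\nu,\qquad
  \eta(h)=\int_h^\infty\big(1-(1-Qu_h)^d\big)\,d\nu.
\end{equation}
On functions $u\colon\R\to[0,1]$ consider the order-preserving map
\begin{equation*}
  T_hu\coloneqq\one_{[h,\infty)}\big(1-(1-Qu)^b\big).
\end{equation*}
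The branching property also gives
$\PP_a[\Z_k^h\ne\emptyset]=T_h^k\one_{[h,\infty)}(a)$. These
probabilities decrease to $u_h(a)$, so $u_h=T_hu_h$. Any solution of
$u=T_hu$ satisfies $u\le\one_{[h,\infty)}$, hence
$u\le T_h^k\one_{[h,\infty)}$ for all $k$, and hence $u\le u_h$. (In
\cite{AC1} the same equation is written for $1-u$.)

\begin{theorem}
  \label{t:unique}
  For every $h\in\R$, the only solutions $u\colon\R\to[0,1]$ of $u=T_hu$
  are $0$ and $u_h$. They coincide if and only if $h\ge h_\star$.
\end{theorem}

\begin{proof}
  Write $1-(1-t)^b=t\psi(t)$, where $\psi(t)=\sum_{i=0}^{b-1}(1-t)^i$ is
  strictly decreasing on $[0,1]$ and $\psi(0)=b$. Let $u\not\equiv0$ be a
  solution. It is not a.e.\ zero, since otherwise $u=T_hu\equiv0$. Thus
  $0<Qu\le Qu_h$ everywhere. By \eqref{e:sym},
  \begin{equation*}
    0=\langle u,Qu_h\rangle-\langle u_h,Qu\rangle
    =\int_h^\infty Qu\cdot Qu_h\cdot\big(\psi(Qu)-\psi(Qu_h)\big)\,d\nu.
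  \end{equation*}
  The integrand is non-negative, so $Qu=Qu_h$ a.e.\ on $[h,\infty)$. By
  continuity this holds on all of $[h,\infty)$, and therefore
  $u=T_hu=T_hu_h=u_h$. Moreover, by \eqref{e:sym} and \eqref{e:eig},
  \begin{equation*}
    0<\langle\chi_h,u\rangle=\langle\chi_h,\psi(Qu)\,Qu\rangle
    <b\langle\chi_h,Qu\rangle=\lambda_h\langle\chi_h,u\rangle .
  \end{equation*}
  So a non-zero solution can exist only if $\lambda_h>1$, that is, if
  $h<h_\star$. Conversely, if $h<h_\star$, then $\eta(h)>0$ by
  \eqref{e:eta}, and $u_h\not\equiv0$ by \eqref{e:etau}.
\end{proof}

If $u=T_hu$ holds only a.e., then $T_hu$ is an exact solution, so that
$u=0$ a.e.\ or $u=u_h$ a.e.

\section{The level sets in the supercritical phase}
\label{s:super}

We now apply Theorem~\ref{t:unique} twice, first to a limit of the
functions $u_h$ and then to the probability that $M_\infty^h$ is
positive.

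\subsection{Continuity in the level}

\begin{theorem}
  \label{t:cont}
  The functions $\eta$ and $\eta^+$ are continuous on $\R$.
\end{theorem}

\begin{proof}
  It suffices to consider a monotone sequence $h_n\to h$. The functions
  $u_{h_n}$ are then monotone in $n$ and have a pointwise limit $u$.
  Letting $n\to\infty$ in $u_{h_n}=T_{h_n}u_{h_n}$ gives $u=T_hu$ on
  $\R\setminus\{h\}$. Hence $u=0$ a.e.\ or $u=u_h$ a.e. For
  $h\ge h_\star$ the two alternatives agree. For $h<h_\star$ the first is
  impossible, because $u\ge u_{h'}$ for any $h'\in(h,h_\star)$. In both
  cases $Qu_{h_n}\to Qu_h$ pointwise, and we conclude by dominated
  convergence in \eqref{e:etau}.
\end{proof}

\subsection{Percolation and positivity of the martingale limit}

The next two proofs both use the variables
\begin{equation*}
  S_k\coloneqq\lambda_h^{-k}\sum_{x\in\Z_k^h}\chi_h(\varphi(x))^2 .
\end{equation*}
By \eqref{e:many}, the definition of $\lambda_h$ and
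Proposition~\ref{p:chi},
\begin{equation}
  \label{e:S}
  \EE[S_k]=\lambda_h^{-k}\langle1,L_h^k(\chi_h^2)\rangle
  \le\|\chi_h^2\|<\infty\quad\text{for all }k\ge0.
\end{equation}

\begin{proposition}
  \label{p:mart}
  For every $h\in\R$ the events $\{M_\infty^h>0\}$ and $\{|\Cp|=\infty\}$
  agree $\PP$-almost surely. In particular
  $\PP[M_\infty^h>0]=\eta^+(h)$.
\end{proposition}

\begin{proof}
  The first event is contained in the second, so it is enough to show
  that $v(a)\coloneqq\PP_a[M_\infty^h>0]$ equals $u_h(a)$. If
  $\varphi(\rot)<h$, then $M_\infty^h=0$. Otherwise $\lambda_hM_\infty^h$
  is the sum of the corresponding limits for the $b$ branches at $\rot$.
  Thus $v=T_hv$ by the branching property. By Theorem~\ref{t:unique} it
  remains to show that $v\not\equiv0$ when $h<h_\star$.

  Given $\mathcal F_k$, the variable $M_{k+1}^h$ is the sum of the
  independent terms $\lambda_h^{-k-1}\chi_h(\varphi(y))$, where $y$ runs
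  over the children of the vertices in $\Z_k^h$. Bounding their variances
  by their second moments, we get
  \begin{equation*}
    \EE\big[(M_{k+1}^h-M_k^h)^2\big]\le\lambda_h^{-k-1}\,\EE[S_{k+1}].
  \end{equation*}
  For $h<h_\star$ this is summable by \eqref{e:S}, and
  $\EE[(M_0^h)^2]=1$. So the martingale is bounded in $L^2(\PP)$, and
  $\EE[M_\infty^h]=\EE[M_0^h]>0$.
\end{proof}

\subsection{Exponential growth of the cluster}

\begin{theorem}
  \label{t:growth}
  Let $h<h_\star$. Then $k^2\lambda_h^{-k}|\Z_k^h|\to\infty$,
  $\PP$-almost surely on $\{|\Cp|=\infty\}$. Consequently
  \begin{equation*}
    \lim_{k\to\infty}\PP\big[|\Z_k^h|\ge\lambda_h^k/k^2\big]=\eta^+(h)>0.
  \end{equation*}
\end{theorem}

\begin{proof}
  The Cauchy--Schwarz inequality applied to \eqref{e:M} gives
  \begin{equation*}
    (M_k^h)^2\le\big(k^2\lambda_h^{-k}|\Z_k^h|\big)\cdot\frac{S_k}{k^2}.
  \end{equation*}
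  By \eqref{e:S} the series $\sum_{k\ge1}S_k/k^2$ has finite expectation,
  so $S_k/k^2\to0$ almost surely. On $\{|\Cp|=\infty\}$ the left hand
  side has a positive limit by Proposition~\ref{p:mart}, which proves the
  first claim. Outside this event $\Z_k^h$ is eventually empty. The limit
  of the probabilities follows by dominated convergence, and
  $\eta^+(h)>0$ by Theorem~\ref{t:unique} and \eqref{e:etau}.
\end{proof}

\section{Exponential moments in the subcritical phase}
\label{s:sub}

For $h\in\R$ and $\delta>0$ let
\begin{equation*}
  g_{h,\delta}(a)\coloneqq\EE_a\big[(1+\delta)^{|\Cp|}\big].
\end{equation*}

\begin{theorem}
  \label{t:sub}
  For every $h>h_\star$ there is $\delta_h>0$ such that
  \begin{equation}
    \label{e:sub}
    g_{h,\delta_h}(a)\le1+e^a\quad\text{for all }a\in\R.
  \end{equation}
  The function $g_{h,\delta_h}$ belongs to $L^2(\nu)$, equals $1$ on
  $(-\infty,h)$ and is continuous on $[h,\infty)$. In particular
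  $\EE[(1+\delta_h)^{|\Cp|}]<\infty$.
\end{theorem}

\begin{proof}
  For a constant $A>0$ to be chosen, let
  \begin{equation*}
    V(a)\coloneqq\one_{[h,\infty)}(a)\big(e^a+A\chi_h(a)\big).
  \end{equation*}
  Since $\EE[e^{a/b+Y}]=e^{s^2/2}e^{a/b}$, equation \eqref{e:eig} yields
  \begin{equation}
    \label{e:QV}
    bQV(a)\le b\,e^{s^2/2}e^{a/b}+A\lambda_h\chi_h(a)
    \quad\text{for }a\ge h.
  \end{equation}
  The first term on the right is at most $e^a/2$ outside a compact subset
  of $[h,\infty)$. On that subset $(1-\lambda_h)\chi_h$ has a positive
  lower bound, because $\lambda_h<1$. So we can fix $A$ large enough that
  \begin{equation}
    \label{e:drift}
    bQV(a)\le V(a)-\tfrac12e^a\quad\text{for }a\ge h.
  \end{equation}
  By \eqref{e:QV} and the polynomial growth of $\chi_h$
  (Proposition~\ref{p:chi}), we have $1+QV(a)\le c_he^{a/b}$ for
  $a\ge h$. Hence there is $K\ge1$ with
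  \begin{equation}
    \label{e:power}
    (1+QV(a))^b\le Ke^a\quad\text{and}\quad V(a)\le Ke^a
    \quad\text{for }a\ge h.
  \end{equation}

  Put $\varepsilon\coloneqq1/(4K)$, $\delta=\delta_h\coloneqq\varepsilon^2$
  and $G\coloneqq1+\varepsilon V$. By the binomial formula,
  $(1+\varepsilon t)^b\le1+\varepsilon bt+\varepsilon^2(1+t)^b$ for
  $t\ge0$. Using this with $t=QV(a)$, and then \eqref{e:drift} and
  \eqref{e:power}, we obtain for $a\ge h$
  \begin{equation}
    \label{e:super}
    \begin{split}
      (1+\delta)(QG(a))^b
      &\le1+\varepsilon bQV(a)+(\varepsilon^2+\delta)(1+QV(a))^b\\
      &\le1+\varepsilon V(a)-\tfrac12\varepsilon e^a+2\varepsilon^2Ke^a
      =G(a).
    \end{split}
  \end{equation}

  Now let $g_k(a)\coloneqq\EE_a[(1+\delta)^{|\Z_0^h|+\dots+|\Z_{k-1}^h|}]$,
  so that $g_0=1\le G$. Below $h$ one has $g_k=1=G$ for all $k$, and the
  branching property gives
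  \begin{equation}
    \label{e:gk}
    g_{k+1}=(1+\delta)(Qg_k)^b\quad\text{on }[h,\infty).
  \end{equation}
  By \eqref{e:super} and induction, $g_k\le G$ for all $k$. Since
  $g_k\uparrow g_{h,\delta}$ and $G(a)\le1+e^a/4$, this proves
  \eqref{e:sub}. In particular $g_{h,\delta}\in L^2(\nu)$. Passing to the
  limit in \eqref{e:gk} gives
  $g_{h,\delta}=(1+\delta)(Qg_{h,\delta})^b$ on $[h,\infty)$, and the
  right hand side is continuous.
\end{proof}

\begin{remark}
  \label{r:sub}
  (i) For every $\gamma>0$ one has $1+e^a\le2e\exp(|a|^{1+\gamma})$, so
  \eqref{e:sub} contains the estimate of \cite{AC1}.

  (ii) The whole cluster has exponential tails as well. Write
  $g=g_{h,\delta_h}$. For $a\ge h$ the branching property gives
  $\EE_a[(1+\delta_h)^{|\Ch|}]=(1+\delta_h)(Qg(a))^{b+1}=g(a)Qg(a)\le g(a)^2$.
  By Markov's inequality,
  \begin{equation*}
    \PP_a[|\Ch|\ge k]\le(1+e^a)^2(1+\delta_h)^{-k}
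    \quad\text{for all }k\ge1.
  \end{equation*}

  (iii) Exponential growth in $a$ cannot be avoided. Take $R$, $a\ge R$
  and $k$ as in \eqref{e:cheb}. By \eqref{e:many},
  $\EE_a[|\Z_k^h|]\ge\frac23b^k\ge2a/(3bR)$. Jensen's inequality then
  gives $g_{h,\delta}(a)\ge(1+\delta)^{2a/(3bR)}$ for every $\delta>0$.
  Hence, for $h>h_\star$, $\log g_{h,\delta_h}(a)$ is exactly of order
  $a$ as $a\to\infty$.
\end{remark}

\end{document}
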